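\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Real}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\h}{\mathbf H_3}
\newcommand{\OO}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\ov}{\overline}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A lower bound for denominators of Eisenstein classes]{A short proof of the lower bound for denominators of Eisenstein classes over imaginary quadratic fields}
\author{Claude}
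\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berger's theorem that the denominator of an Eisenstein cohomology class for $\GL_2$ over an imaginary quadratic field is divisible by a normalized Hecke $L$-value. The proof uses neither relative cohomology nor the non-vanishing theorems of Hida and Finis. The one statement about $L$-values modulo $p$ that it needs is proved in full, by Sinnott's method. As a by-product, the hypotheses on splitting, self-duality and root numbers disappear.
\end{abstract}

\maketitle

\section{Introduction}

The Eisenstein cohomology of $\GL_2$ over a number field is constructed analytically, but Harder \cite{Ha} showed that it is rational. Its classes therefore have denominators, and Harder conjectured that these are given by special values of Hecke $L$-functions. Lower bounds are of particular interest, since they are a source of congruences with cuspidal classes.

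Let $F$ be an imaginary quadratic field, let $m\geq n\geq0$, and let $p>\max\{3,m\}$ be a prime unramified in $F$. Let $\chi$ be a Hecke character of infinity type $z^{m+2}\ov z^{-n}$ with conductor prime to $p$. A factorization $\chi=\phi_1/\phi_2$ into algebraic characters gives an Eisenstein class $[\Eis(\Psi^0_\phi)]$ of degree one. The main theorem of Berger \cite[Theorem 29]{Be} provides a factorization, with the conductor of $\phi_1$ prime to $p$ and to that of $\chi$, for which the $p$-adic denominator ideal satisfies
\begin{equation}\label{bound}
\delta([\Eis(\Psi^0_\phi)])\subseteq(\Lalg(0,\chi)).
\end{equation}
It covers two cases. In the first, $p$ and all primes in the conductor of $\chi$ are split. In the second, $m=n$ and $\chi^c=\ov\chi$, the prime $p$ is split unless $m=0$, and there are conditions on the conductor and the Gauss sum of $\chi$.

We prove \eqref{bound} without assuming either case, and for every factorization with conductors prime to $p$ (Theorem \ref{main} and Corollary \ref{cor}). We keep Berger's plan, which is to find a twisted toroidal integral equal to a unit divided by $\Lalg(0,\chi)$. Each of its three steps becomes shorter.

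First, we describe the Eisenstein series by a Schwartz function of two variables. After twisting, this is a product of two functions of one variable, so the toroidal integral is a product of two Tate integrals (Proposition \ref{tor}). Convergence and analytic continuation come from Poisson summation.

Second, the denominator of the class must clear that of the integral, although the paths of integration are not closed. We deduce this from the density of $F$ in its finite adeles (Proposition \ref{integral}). No relative class is constructed, and nothing is needed about the cohomology of the boundary or the value of the constant term.

Third, and most importantly, we integrate an extreme coefficient of the vector-valued Eisenstein form. After one use of the functional equation the integral is, up to a unit,
$$\frac{\Lalg(0,\lambda)\,\Lalg(0,\mu^*)}{\Lalg(0,\chi)},$$
where $\lambda$ and $\mu^*$ have the holomorphic infinity types $z^{m+1}$ and $z^{n+1}$. Both factors of the numerator are then sums of division values of elliptic functions. We twist by characters ramified at a single prime of degree one, and show by looking at poles that both factors are almost always units (Proposition \ref{nonvan}). This replaces the anticyclotomic theorems of Hida \cite{Hi} and Finis \cite{Fi}, which are the source of the two cases in \cite{Be}, together with the root number calculations needed to apply them.

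No lemma of \cite{Be} is used. Beyond the construction of the class, we rely on classical facts, stated where they are needed: Tate's thesis, the non-vanishing of Hecke $L$-functions on the edge of the critical strip, the uniqueness of newvectors, the decay of an automorphic form minus its constant term, and Kronecker's formulas for elliptic functions.

Toroidal integrals were used for $F=\Q(i)$ by K\"onig \cite{Ko}. Over $\Q$, twisted periods of Eisenstein series were studied by Stevens \cite{St}, and were combined with Washington's non-vanishing theorem by Kaiser and by Skinner (see \cite[\S1]{Be}). The equivalence of cusps with equal denominators, which underlies our second step, is familiar from that setting. The use of Schwartz functions is Godement's (see \cite[\S19]{Ja}). The method of Section \ref{s:nonvan}, Frobenius conjugation followed by Zariski density and a comparison of poles, is due to Sinnott \cite{Si}. Elliptic analogues of Washington's theorem were obtained by Gillard \cite{Gi} and Lamplugh \cite{La}, and extended by Kundu--Lei \cite{KL} and Tanaka \cite{Tan}. Tanaka also uses the addition formula as we do. Proposition \ref{nonvan} is a version of \cite[Theorem 6.9]{La}; we prove it because we need all class numbers and inert $p$. For an upper bound on the denominator in level one, by means of Sczech's cocycle, see Branchereau \cite{Br}.

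\section{Notation and conventions}

\subsection{Fields and groups}
Let $\OO$, $d_F$ and $h_F$ be the ring of integers, absolute discriminant and class number of $F$. We write $\A_F$ and $\A_{F,f}$ for the adeles and finite adeles, $\pi_v$ for a uniformizer at $v$, and $|\cdot|$ for the idelic absolute value, which is $z\ov z$ at infinity. Throughout, $m\geq n\geq0$, and $p>\max\{3,m\}$ is unramified in $F$.

Fix embeddings $F\subset\ov\Q\subset\ov\Q_p\subset\C$, and extend the $p$-adic absolute value to $\C$ in any way. Let $R\subset\C$ be its valuation ring. We write $x\sim y$ if $x\in R^*y$.

Put $u(x)=\sm1x01$, $u^-(x)=\sm10x1$ and $w_0=\sm01{-1}0$. Let $G'\subset\GL_2(\A_{F,f})$ be the subgroup of elements $g$ with $g_v\in\GL_2(\OO_v)$ for all $v\mid p$. On $\h=\GL_2(\C)/U(2)\C^*$ we use the coordinates $(z,t)\in\C\times\Real_{>0}$ given by the matrices $\sm tz01$.

\subsection{Hecke characters}\label{s:hecke}
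All Hecke characters $\lambda:F^*\backslash\A_F^*\to\C^*$ will have an infinity type $\lambda_\infty(z)=z^a\ov z^b$ with $a,b\in\Z$. If a finite idele $y$ is a unit above $p$, then $\lambda(y)\in R^*$, because a power of $y$ lies in $F^*\widehat\OO^*$. Put $\lambda^c(x)=\lambda(\ov x)$ and $\lambda^*=(\lambda^c)^{-1}|\cdot|$.

Let $\mathfrak l\nmid6$ be a prime of norm greater than $7$. One can prescribe the infinity type of a Hecke character and its restrictions to $\OO_v^*$ for $v\neq\mathfrak l$ (almost all trivial), and require it to ramify at $\mathfrak l$. Indeed, $\OO^*$ is a proper subgroup of $(\OO/\mathfrak l)^*$, so some non-trivial character of $(\OO/\mathfrak l)^*$ makes the product of the local characters trivial on $\OO^*$. This product then extends from $\C^*\widehat\OO^*/\OO^*$ to $F^*\backslash\A_F^*$.

Let
$$\Lambda(s,\lambda)=(2\pi)^{-s-\max(a,b)}\,\Gamma(s+\max(a,b))\,L(s,\lambda).$$
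The functional equation \cite{Ta} says that $\Lambda(0,\lambda)=\varepsilon\Lambda(1,\lambda^{-1})=\varepsilon\Lambda(0,\lambda^*)$. Here $\varepsilon$ is a root of unity times a product, over the primes $v$ dividing the conductor or $d_F$, of Gauss sums and of powers of $\lambda(\pi_v)$ and $|\pi_v|^{1/2}$. Hence
\begin{equation}\label{fe}
\Lambda(0,\lambda)\sim\Lambda(0,\lambda^*)\quad\text{if the conductor of $\lambda$ is prime to $p$.}
\end{equation}

Let $\Omega\OO$ be the period lattice of a N\'eron differential on an elliptic curve $E/\ov\Q$ with complex multiplication by $\OO$ and good reduction at our place above $p$. As $p>3$, the Weierstrass equation $\wp'^2=4\wp^3-g_2\wp-g_3$ of this lattice has coefficients in $R\cap\ov\Q$ and unit discriminant. For $a>0\geq b$ the normalized $L$-value is
\begin{equation}\label{alg}
\Lalg(0,\lambda)=\Omega^{b-a}\Bigl(\frac{2\pi}{\sqrt{d_F}}\Bigr)^{-b}\Gamma(a)L(0,\lambda)\sim\Bigl(\frac{2\pi}\Omega\Bigr)^{a-b}\Lambda(0,\lambda).
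\end{equation}

\subsection{Tate integrals}\label{s:tate}
Let $f$ be a Schwartz--Bruhat function on $\A_F$ whose archimedean factor is $\ov z^je^{-2\pi z\ov z}$ with $j\geq1$. Then $f$ and its Fourier transform vanish at $0$. By Poisson summation, the theta series $\sum_{\xi\in F}f(\xi\tau)$ is \emph{rapidly decreasing}, that is, $O(\min(|\tau|,|\tau|^{-1})^N)$ for every $N$.

For finite $v$ let $\Phi_{\lambda,v}$ be the characteristic function of $\OO_v$ if $\lambda_v$ is unramified, and otherwise the function $\lambda_v^{-1}$ on $\OO_v^*$, extended by zero. It depends only on $\lambda|_{\OO_v^*}$. For $a>b$ put $\Phi_{\lambda,\infty}(z)=\ov z^{a-b}e^{-2\pi z\ov z}$, and let $\Theta_\lambda$ be the theta series of $\Phi_\lambda=\prod_v\Phi_{\lambda,v}$. Give each $\OO_v^*$ volume one, and use the measure $dt\,d\theta/\pi t$ on $\C^*=\{te^{i\theta}\}$. The function $\lambda\Theta_\lambda$ is invariant under the maximal compact subgroup of $\A_F^*$, and for all $s$
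\begin{equation}\label{tate}
\int_{F^*\backslash\A_F^*}\Theta_\lambda(\tau)\lambda(\tau)|\tau|^s\,d^*\tau=\Lambda(s,\lambda).
\end{equation}

\section{Eisenstein classes}

We recall the classes of \cite{Ha} and \cite[\S3]{Be} in a form suited to computation. Fix $k,\ell\in\Z$. Let $\phi=(\phi_1,\phi_2)$ be a pair of Hecke characters with conductors $\mathfrak M_1,\mathfrak M_2$ prime to $p$ and with
\begin{equation}\label{type}
\phi_{1,\infty}(z)=z^{1-k}\ov z^{-n-\ell},\qquad\phi_{2,\infty}(z)=z^{-m-k-1}\ov z^{-\ell}.
\end{equation}
Then $\chi=\phi_1/\phi_2$ has type $z^{m+2}\ov z^{-n}$. The number $L(0,\chi)$ is the value at $1+(m-n)/2\geq1$ of the $L$-function of a unitary character that is not a power of $|\cdot|$. It is therefore finite and non-zero.

\subsection{The special vector}
Let $S$ be the set of primes at which both $\phi_i$ ramify but $\chi$ does not. Let $r_v$ and $r'_v$ be the exponents of $v$ in $\mathfrak M_1$ and $\mathfrak M_2$. We define a level $K_f=\prod K_v\subset G'$ and a function $\Psi_s=\prod\Psi_v$ on $\GL_2(\A_{F,f})$ with
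\begin{equation}\label{ind}
\Psi_v(\sm a*0dg)=\phi_1(a)\phi_2(d)|a/d|^{s/2}\Psi_v(g).
\end{equation}
For $v\in S$ put $\Psi_v=\phi_1\circ\det$ on $\GL_2(\OO_v)$, and let $K_v$ be the subgroup where $\det\equiv1\bmod\pi_v^{r_v}$. For $v\notin S$ let $K_v\subset\GL_2(\OO_v)$ consist of the matrices congruent to $\sm1*0*$ modulo $\pi_v^{r_v+r_v'}$. The right $K_v$-invariant solutions of \eqref{ind} then form a line \cite{Ca}, and $\Psi_v$ is the one with $\Psi_v(u^-(\pi_v^{r_v}))=1$. At $s=0$ we obtain Berger's vector $\Psi^0_\phi$.

For $v\in S$ let $\Phi_v$ be the characteristic function of $\OO_v^2$. For the other finite $v$ put
$$\Phi_v(c,d)=\Phi_{\phi_2^{-1},v}(c/\pi_v^{r_v})\,\Phi_{\phi_1,v}(d).$$

\begin{lem}\label{gode}
For ${\rm Re}(s)\gg0$ and $g\in\GL_2(F_v)$,
$$L_v(s,\chi)\Psi_v(g)=\phi_1(\det g)|\det g|^{s/2}\int_{F_v^*}\Phi_v((0,\tau)g)\chi(\tau)|\tau|^s\,d^*\tau.$$
\end{lem}

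\begin{proof}
The right side satisfies \eqref{ind}. For $v\in S$ it visibly agrees with the left side on $\GL_2(\OO_v)$. Let $v\notin S$. An element $h\in K_v$ preserves the lattice $\pi_v^{r_v}\OO_v\oplus\OO_v$, which contains the support of $\Phi_v$. On this lattice it fixes $c/\pi_v^{r_v}$ modulo $\pi_v^{r'_v}$, and it multiplies $d$ by $\det h$ modulo $\pi_v^{r_v}$. So it multiplies $\Phi_v$ by $\phi_1(\det h)^{-1}$, and the right side is $K_v$-invariant. Its value at $u^-(\pi_v^{r_v})$ is $L_v(s,\chi)$, because $\Phi_{\phi_2^{-1},v}\Phi_{\phi_1,v}=\Phi_{\chi,v}$.
\end{proof}

\subsection{The Eisenstein form}
For a ring $A\subset\C$ let $M_A$ be the module of polynomials over $A$ that are homogeneous of degree $m$ in $X,Y$ and of degree $n$ in $\ov X,\ov Y$. A matrix $\gamma=\sm abcd$ acts on $M_\C$ by $X\mapsto aX+cY$, $Y\mapsto bX+dY$, the conjugate substitution on $\ov X,\ov Y$, and the factor $(\det\gamma)^k(\ov{\det\gamma})^\ell$. On $\h\times\GL_2(\A_{F,f})$ consider the $M_\C$-valued $1$-forms
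$$\omega_s=\Psi_s(g)\,t^s(zX+Y)^m\ov X^n\,dz,\qquad
\Eis_s=\sum_{\gamma\in B(F)\backslash\GL_2(F)}\gamma^{-1}.\gamma^*\omega_s,$$
where $B$ is the upper triangular subgroup. Up to a harmless factor $2$, the form $\omega_s$ is the Lie algebra cocycle attached to $\check S_+\otimes Y^m\ov X^n$ in \cite[\S3.1]{Be}. Indeed, at $\sm tz01$ the inducing character is $t^{1-k-n-\ell+s}$, the vector $Y^m\ov X^n$ moves to $t^{k+n+\ell}(zX+Y)^m\ov X^n$, and $\check S_+$ moves to $dz/t$ up to that factor.

The series converges for ${\rm Re}(s)\gg0$. Its continuation is holomorphic at $s=0$, and its value $\Eis=\Eis(\Psi^0_\phi)$ there is a closed $\GL_2(F)$-equivariant form \cite[Theorem 2]{Ha}.

\subsection{The denominator}\label{s:denom}
Let $F_\phi\subset\ov\Q_p$ be generated over $\Q_p$ by $F$, the values of the $\phi_i$ on finite ideles, and $\Lalg(0,\chi)$. Put $\OO_\phi=F_\phi\cap R$. The form $\Eis$ defines a class on
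$$S_{K_f}=\GL_2(F)\backslash\bigl(\h\times\GL_2(\A_{F,f})/K_f\bigr).$$
The component of $g$ is $\Gamma_g\backslash\h$, where $\Gamma_g=\GL_2(F)\cap gK_fg^{-1}$. On it the integral coefficient system is given by the lattice $M_F\cap g.(M_\OO\otimes\widehat\OO)$. The \emph{denominator} $\delta([\Eis])$ is the ideal of those $\kappa\in\OO_\phi$ for which $\kappa[\Eis]$ comes from the cohomology of this system tensored with $\OO_\phi$. (The lattice of \cite[\S5.3]{Be} differs from this one by binomial coefficients, which are units since $p>m\geq n$.)

If $\Xi:\h\to M_\C$ is a primitive of $\kappa\,\Eis(\cdot,g)$, then the class of this form in $H^1(\Gamma_g,M_\C)$ is represented by $\gamma\mapsto\Xi(\gamma x)-\gamma.\Xi(x)$, which is independent of $x$. Adding constants to $\Xi$ changes this cocycle by arbitrary coboundaries. So for $\kappa\in\delta([\Eis])$ and $g\in G'$ there is a primitive $\Xi_g$ with
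\begin{equation}\label{prim}
\Xi_g(\gamma x)-\gamma.\Xi_g(x)\in M_R\qquad(\gamma\in\Gamma_g).
\end{equation}
This is the only property of the denominator that we use.

\section{The toroidal integral}

In this section we integrate $\Eis$ along the axis $\{(0,t):t>0\}$.

\subsection{Restriction to the axis}
Put $\Phi=\Phi_\infty\prod_{v\nmid\infty}\Phi_v$, where
$$\Phi_\infty(c,d)=\ov c\,\ov d\,(\ov cX+\ov dY)^m(\ov d\,\ov X-\ov c\,\ov Y)^ne^{-2\pi(c\ov c+d\ov d)}\in M_\C.$$

\begin{lem}\label{axis}
Let $g\in\GL_2(\A_{F,f})$ and $g_t=(\diag(t,1),g)\in\GL_2(\A_F)$. The restriction of $\Eis(\cdot,g)$ to the axis is
$$\frac{2\phi_1(\det g_t)}{\Lambda(0,\chi)}\ \diag(t,1).\Bigl(\int_{F^*\backslash\A_F^*}\sum_{\xi\in F^2}\Phi(\tau\xi g_t)\,\chi(\tau)\,d^*\tau\Bigr)\frac{dt}t.$$
It decreases rapidly at both ends, so its integral $J(g)\in M_\C$ over the axis converges.
\end{lem}

\begin{proof}
Let $\gamma=\sm abcd$ have determinant $D$, and put $\rho=c\ov ct^2+d\ov d$. Then $\gamma(0,t)=(z,(D\ov D)^{1/2}t/\rho)$ with $z=(a\ov ct^2+b\ov d)/\rho$, and
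$$\frac{\partial z}{\partial t}=\frac{2tD\,\ov c\,\ov d}{\rho^2},\qquad zd-b=\frac{D\ov ct^2}\rho,\qquad a-cz=\frac{D\ov d}\rho.$$
Hence the restriction of $\gamma^{-1}.\gamma^*\omega_s$ to the axis is
$$2\Psi_s(\gamma g)\,\phi_{1,\infty}(D)(D\ov D)^{s/2}\,\frac{t^{s+2}\,\ov c\,\ov d\,(t^2\ov cX+\ov dY)^m(\ov d\,\ov X-\ov c\,\ov Y)^n}{\rho^{s+m+2}}\,\frac{dt}t.$$
For ${\rm Re}(s)\gg0$ insert Lemma \ref{gode} and the formula
$$\int_{\C^*}(\tau\ov\tau)^{s+m+2}e^{-2\pi\rho\tau\ov\tau}d^*\tau=\Gamma(s+m+2)(2\pi\rho)^{-s-m-2}.$$
The factors involving $D\in F^*$ cancel, and we are left with
$$\frac{2\phi_1(\det g_t)|\det g_t|^{s/2}}{\Lambda(s,\chi)}\ \diag(t,1).\Bigl(\int_{\A_F^*}\Phi(\tau(c,d)g_t)\chi(\tau)|\tau|^sd^*\tau\Bigr)\frac{dt}t.$$
Summing over $(c:d)\in\mathbf P^1(F)$ turns the integral into
$$\int_{F^*\backslash\A_F^*}\sum_{\xi\in F^2}\Phi(\tau\xi g_t)\chi(\tau)|\tau|^sd^*\tau.$$
Since $\ov c\,\ov d$ divides $\Phi_\infty$, each coefficient of the inner sum is a finite sum of products $\Theta(t\tau)\Theta'(\tau)$ of rapidly decreasing theta series as in Section \ref{s:tate}. The integral is therefore entire in $s$ and rapidly decreasing in $t$, and we may put $s=0$.
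\end{proof}

\subsection{The twisted integral}\label{s:twist}
Let $T$ be a non-empty finite set of primes not dividing $p\mathfrak M_1\mathfrak M_2$. Let $\lambda$ be a Hecke character of type $z^{m+1}$ which is ramified at every $v\in T$, unramified at every $v\in S$, and equal to $\phi_1$ on $\OO_v^*$ for all other finite $v$. Put $\mu=\chi/\lambda$. Then $\mu$ has type $z\ov z^{-n}$, and $\mu^*$ has type $z^{n+1}$.

Let $\nu=(\nu_v)_{v\in T}$ generate the $T$-part of the conductor of $\lambda$. Write $J_0$ for the coefficient of $Y^m\ov Y^n$ in $J$, and put
$$I(\lambda)=\sum_y(\mu/\phi_1)(y)\sum_\epsilon\lambda^{-1}(\epsilon)\,J_0\bigl(\diag(y,1)\,u(-\epsilon/\nu)\bigr).$$
Here $y$ runs through finite ideles, trivial above $p$, that represent the class group, and $\epsilon$ runs through $\prod_{v\in T}(\OO_v/\nu_v)^*$. The adele $\epsilon/\nu$ is zero outside $T$.

\begin{prop}\label{tor}
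We have $I(\lambda)\sim\Lalg(0,\lambda)\Lalg(0,\mu^*)/\Lalg(0,\chi)$.
\end{prop}

\begin{proof}
For $v\in T$ the function $\Phi_v$ is the characteristic function of $\OO_v^2$, and
$$\sum_{\epsilon\in(\OO_v/\nu_v)^*}\lambda^{-1}(\epsilon)\,\Phi_v(c,d-c\epsilon/\nu_v)=\Phi_{\mu,v}(c)\,\Phi_{\lambda,v}(\nu_vd).$$
Indeed, if $c$ is a unit, only $\epsilon\equiv\nu_vd/c$ can contribute, and $\mu=\lambda^{-1}$ on $\OO_v^*$. Otherwise the value of $\Phi_v$ depends only on $\epsilon$ modulo $\nu_v/\pi_v$, and the sum vanishes by the definition of the conductor.

Let $\nu'$ be the finite idele with components $\pi_v^{r_v}$ outside $S$ and $1$ in $S$. By the last identity and the conditions on $\lambda$, the coefficient of $Y^m\ov Y^n$ in $\sum_\epsilon\lambda^{-1}(\epsilon)\Phi((c,d)u(-\epsilon/\nu))$ is $(-1)^n\Phi_\mu(c/\nu')\Phi_\lambda(\nu d)$, where $\nu$ is viewed as an idele. The matrix $\diag(t,1)$ multiplies this coefficient by $t^{k+\ell}=(\mu/\phi_1)_\infty(t)$. So Lemma \ref{axis} gives
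$$\Lambda(0,\chi)I(\lambda)=\pm2\sum_y\int_0^\infty\!\!\int_{F^*\backslash\A_F^*}\mu(ty)\,\Theta_\mu(ty\tau/\nu')\,\Theta_\lambda(\nu\tau)\chi(\tau)\,d^*\tau\,\frac{dt}t.$$
As a function of the idele $x=ty$, the integrand is invariant under the maximal compact subgroup. We may therefore replace $2\sum_y\int dt/t$ by $\#\OO^*\int_{F^*\backslash\A_F^*}d^*x$. The substitution $x\mapsto x\nu'/\tau$ separates the variables, and \eqref{tate} yields
$$\Lambda(0,\chi)I(\lambda)=\pm\#\OO^*\,\mu(\nu')\lambda(\nu)^{-1}\Lambda(0,\mu)\Lambda(0,\lambda).$$
The factor in front is a unit. Now apply \eqref{fe} to $\mu$, and then \eqref{alg}. The powers of $2\pi/\Omega$ cancel, since $(m+1)+(n+1)=m+n+2$.
\end{proof}

\section{The lower bound}

It remains to show that the denominator clears $I(\lambda)$, and to choose $\lambda$ so that the numerator in Proposition \ref{tor} is a unit.

\subsection{Integrality of the toroidal integral}

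\begin{prop}\label{integral}
If $\kappa\in\delta([\Eis])$, then $\kappa I(\lambda)\in R$.
\end{prop}

\begin{proof}
The group $\Gamma'=\GL_2(F)\cap G'$ preserves $M_R$. Choose $\Xi_g$ as in \eqref{prim} for one $g$ in each double coset of $\Gamma'\backslash G'/K_f$, and translate by $\Gamma'$. This gives a primitive $\Xi_g$ of $\kappa\,\Eis(\cdot,g)$ for every $g\in G'$, such that
\begin{equation}\label{equiv}
\Xi_{\gamma gh}(\gamma x)-\gamma.\Xi_g(x)\ \text{ is a constant in }M_R\qquad(\gamma\in\Gamma',\ h\in K_f).
\end{equation}

For $b\in F$ the limit $\Xi_g(b,\infty)=\lim_{t\to\infty}\Xi_g(b,t)$ exists, by Lemma \ref{axis} applied to $u(-b)g$. We claim that it is a polynomial in $b$ and $\ov b$. The coefficients of $u(-z).\kappa\,\Eis(\cdot,g)$ are periodic in $z$, and up to powers of $t$ they are automorphic forms. They therefore differ from their averages over $z$ by $O(t^{-N})$ as $t\to\infty$, for every $N$ \cite[Ch.~I, Lemma 10]{HC}. Let $A_1(t)$ and $A_2(t)$ be the averages of the coefficients of $dz$ and $d\ov z$. Integration along a horizontal segment gives
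$$\Xi_g(b,t)-\Xi_g(0,t)=\int_0^1u(\sigma b).\bigl(bA_1(t)+\ov bA_2(t)\bigr)\,d\sigma+o(1).$$
The integral is a polynomial in $b,\ov b$ of degree at most $m+n+1$. Such polynomials form a finite-dimensional space of functions on $F$, which is closed under pointwise limits. This proves the claim.

Let $e(g)$ be the class of $\Xi_g(0,\infty)$ in $M_\C/M_R$. By \eqref{equiv} it depends only on $gK_f$. Moreover,
\begin{equation}\label{unip}
e(u(x)g)=e(g)\quad\text{for all $x\in\A_{F,f}$ that vanish above $p$.}
\end{equation}
To see this, let $b\in F$ tend to $x$ in $\A_{F,f}$. Eventually $u(b)\in\Gamma'$ and $u(x)gK_f=u(b)gK_f$, so that $e(u(x)g)$ is the class of $u(b).\Xi_g(-b,\infty)$. This is a fixed polynomial in $b$ and $\ov b$, both of which tend to zero $p$-adically. It is therefore eventually congruent to its constant term $\Xi_g(0,\infty)$ modulo $M_R$.

Since $w_0$ reverses the axis, \eqref{equiv} shows that
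$$\kappa J(g)\equiv e(g)-w_0^{-1}.e(w_0g)\pmod{M_R}.$$
By \eqref{unip}, the first term is left invariant under $u(F_v)$ and the second under $u^-(F_v)$, for $v\in T$. If $x,x'\in F_v$ have the same negative valuation, then
$$u^-\Bigl(\frac1{x'}-\frac1x\Bigr)u(x)=u(x')\begin{pmatrix}x'/x&0\\1/x'-1/x&x/x'\end{pmatrix}\in u(x')\GL_2(\OO_v).$$
As $\diag(y,1)$ normalizes both unipotent groups, both terms are independent of $\epsilon$ when $g=\diag(y,1)u(-\epsilon/\nu)$. The proposition follows, because $\sum_\epsilon\lambda^{-1}(\epsilon)=0$ and all the weights in $I(\lambda)$ lie in $R$.
\end{proof}

\subsection{Non-vanishing modulo $p$}\label{s:nonvan}
Let $q\nmid6ph_F$ be a prime that splits completely in the Hilbert class field. Thus $q\OO=\q\ov\q$ with $\q=(\varpi)$, and $\OO_\q=\Z_q$. Put $U_r=1+q^r\OO_\q$ and $V=\prod_{v\neq\q}\OO_v^*$. The group $U_1$ embeds in $\A_{F,f}^*/F^*V$ with index dividing $(q-1)h_F$. As this is prime to $q$, we have
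$$\A_{F,f}^*/F^*V=\Delta\times U_1$$
with $\Delta$ finite. Let $\mathcal X_\q$ be the set of non-trivial finite order characters of $U_1$, regarded as Hecke characters trivial on $\Delta$. For $\vartheta\in\mathcal X_\q$ we always denote the conductor by $\q^r$, so that $\vartheta$ is faithful on the cyclic group $U_1/U_r$. It remains faithful after reduction to $\ov{\mathbf F}_p$.

Let $\widetilde E/\ov{\mathbf F}_p$ be the reduction of $E$. We identify $F/\OO$ with the torsion of $E$ by $z\mapsto\Omega z$, and we identify points of order prime to $p$ with their reductions. In particular, $W=F_\q/\OO_\q$ is the $\q$-power torsion of both curves.

\begin{lem}\label{sinnott}
Let $f_1,\dots,f_d$ be rational functions on $\widetilde E$ whose poles lie at points of order prime to $q$, with $f_1$ non-constant. Let $\eta_1,\dots,\eta_d\in\OO_\q^*$ satisfy $\eta_i/\eta_1\notin F$ for $i>1$. Put $H(x)=\sum_if_i(\eta_ix)$ for $0\neq x\in W$. Then for all but finitely many $\vartheta\in\mathcal X_\q$, and all $x\in W$ of order $q^r$,
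$$\Sigma(\vartheta,x):=\sum_{\gamma\in U_1/U_r}\vartheta(\gamma)H(\gamma x)\neq0\quad\text{in }\ov{\mathbf F}_p.$$
\end{lem}

\begin{proof}
We first shorten the sum. Choose a finite field $\mathbf F_Q$ over which $\widetilde E$, its $\OO$-action and the $f_i$ are defined. Its Frobenius acts on $W$ by some $\beta\in\Z_q^*$. After enlarging the field, $\beta$ and $Q$ lie in $U_1$, and $Q$ is a topological generator of $U_c$ for some $c\geq1$. We have
$$\Sigma(\vartheta,x)^Q=\Sigma(\vartheta^Q,\beta x),\qquad\Sigma(\vartheta,\gamma x)=\vartheta(\gamma)^{-1}\Sigma(\vartheta,x)\quad(\gamma\in U_1).$$
Suppose that $\Sigma(\vartheta,x)=0$ and $r\geq2c$. Then $\Sigma(\vartheta^{1+iq^c},x')=0$ for all $i\in\Z$ and all $x'\in U_cx=x+W[q^{r-c}]$. Averaging over $i$ modulo $q^r$ retains only the terms with $\vartheta(\gamma)^{q^c}=1$, that is, with $\gamma=1+jq^{r-c}$. Put $y=q^{r-c}x$, a point of order $q^c$, and $\rho=\vartheta(1+q^{r-c})$, a $q^c$-th root of unity. We obtain
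\begin{equation}\label{short}
\sum_{j\bmod q^c}\rho^jH(x'+jy)=0\qquad\text{for all }x'\in x+W[q^{r-c}].
\end{equation}
If the lemma fails, then \eqref{short} holds for arbitrarily large $r$ with one fixed pair $(y,\rho)$.

Next we turn \eqref{short} into an identity of rational functions. Embed $W$ in $\widetilde E^d$ by $\iota(x)=(\eta_ix)_i$, and let $A$ be the Zariski closure of $\iota(W)$. It is an abelian variety, because $W$ is divisible, and each projection $\pr_i:A\to\widetilde E$ is surjective. Put
$$g_i(z)=\sum_{j\bmod q^c}\rho^jf_i(z+j\eta_iy),\qquad G=\sum_ig_i\circ\pr_i.$$
Suppose that $G\neq0$, and let $Z\subsetneq A$ be the support of its divisor. The closed sets $\{P\in A:P+\iota(W[q^N])\subset Z\}$ decrease with $N$, and they are non-empty by \eqref{short}. Since $A$ is noetherian, they have a common point $P$. Then $Z$ contains the dense set $P+\iota(W)$, which is absurd. So $G=0$.

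Finally we compare poles. The translates of $f_1$ that make up $g_1$ have disjoint sets of poles, so $g_1$ has a pole. Hence $g_1\circ\pr_1$ has a pole along a coset of $A_0$, the reduced identity component of $\ker\pr_1$. As $G=0$, some $g_i\circ\pr_i$ with $i>1$ has a pole along the same divisor, and so $\pr_i(A_0)=0$. Thus $\pr_1$ and $\pr_i$ both induce isogenies $A/A_0\to\widetilde E$. It follows that $\psi\circ\pr_1=N\pr_i$ for some $\psi\in{\rm End}(\widetilde E)$ and some integer $N\geq1$. On the infinite group $W$ the endomorphism $\psi$ acts as $N\eta_i/\eta_1$, so it commutes with $\OO$. Now ${\rm End}(\widetilde E)\otimes\Q$ is $F$ or a quaternion algebra, and in both cases $F$ is its own centralizer. Therefore $\psi\in\OO$ and $\eta_i/\eta_1=\psi/N\in F$, a contradiction.
\end{proof}

\begin{prop}\label{nonvan}
Let $\lambda$ be a Hecke character of type $z^a$, $1\leq a\leq p$, whose conductor $\mathfrak f\neq\OO$ is prime to $pq$. Then $\Lalg(0,\lambda\vartheta)\in R^*$ for all but finitely many $\vartheta\in\mathcal X_\q$.
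\end{prop}

\begin{proof}
Represent the elements of $\Delta$ by finite ideles $\tau_1,\dots,\tau_d\in\mathfrak f\widehat\OO$ that are units above $pq$. Put $\eta_i=\tau_{i,\q}^{-1}$. If $\eta_i/\eta_1\in F$, then the class of $\tau_i/\tau_1$ has a representative $\tau$ with $\tau_\q=1$. Write $\tau^d\in\xi V$ with $\xi\in F^*$. The component at $\q$ shows that $\xi=1$, so $\tau\in V$ and $i=1$. The $\eta_i$ therefore satisfy the hypothesis of Lemma \ref{sinnott}.

Let $\Phi'=\prod_{v\neq\q,\infty}\Phi_{\lambda,v}$, and let $\Phi''$ be the function $\vartheta^{-1}$ on $U_1$, extended by zero to $F_\q$. If $VU_1$ has volume one, then $L(s,\lambda\vartheta)$ is the integral of $\Phi'\Phi''\lambda\vartheta|\cdot|^s$ over $\A_{F,f}^*$. This group is the disjoint union of the cosets $\tau_i\xi VU_1$ with $\xi\in F^*$, so
$$L(s,\lambda\vartheta)=\sum_i\lambda(\tau_i)|\tau_i|^s\sum_{\xi\in F^*}\Phi'(\tau_i\xi)\,\Phi''(\xi/\eta_i)\,\xi^{-a}(\xi\ov\xi)^{-s}.$$
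Replace $\xi$ by $\varpi^r\xi$; this multiplies $\Phi'$ by a root of unity. The coefficient of $\xi^{-a}(\xi\ov\xi)^{-s}$ then depends only on the class of $\xi$ in $F/\OO=W\oplus W'$, where $W'=\bigoplus_{v\neq\q}F_v/\OO_v$. Let $x\in W$ be the class of $\varpi^{-r}$. For $P\in W'$ and $z\in\C-\OO$ put
$$c_i(P)=\lambda(\tau_i)\Phi'(\tau_iP),\qquad E_a(z)=\frac{(a-1)!}{\Omega^a}\sum_{\xi\in z+\OO}\xi^{-a}(\xi\ov\xi)^{-s}\Big|_{s=0}.$$
We obtain
\begin{equation}\label{Lsum}
\Lalg(0,\lambda\vartheta)\sim\sum_{\gamma\in U_1/U_r}\vartheta^{-1}(\gamma)\sum_i\sum_{P\in W'}c_i(P)\,E_a(\eta_i\gamma x+P).
\end{equation}
Each $c_i$ is independent of $\vartheta$. Its support is a non-empty finite set of points of order prime to $pq$, and its non-zero values are units. Since $\lambda$ is non-trivial on $V$, we also have $c_i(0)=0$ and $\sum_Pc_i(P)=0$.

Regard the Weierstrass functions $\zeta,\wp,\wp'$ of $\Omega\OO$ as functions of $z$ through $z\mapsto\Omega z$, and put $\partial=\Omega^{-1}d/dz$. Kronecker's formulas say that $E_a-(-\partial)^{a-1}\zeta$ is $\Real$-linear for $a=1$, constant for $a=2$, and zero for $a\geq3$ (see \cite[Ch.~VI and VIII]{We} or \cite[II.3.1]{dS}). The addition formula reads
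$$\zeta(z+P)=\zeta(z)+\zeta(P)+s_P(z),\qquad s_P=\frac12\,\frac{\wp'-\wp'(P)}{\wp-\wp(P)}.$$
Because $\sum_Pc_i(P)=0$, the function $\sum_Pc_i(P)E_a(z+P)$ differs by a constant from
$$f_i=\sum_Pc_i(P)(-\partial)^{a-1}s_P.$$
Constants do not contribute to \eqref{Lsum}, as $\vartheta\neq1$.

We have $\partial\wp=\wp'$ and $\partial\wp'=6\wp^2-g_2/2$. So $f_i$ is a polynomial over $R\cap\ov\Q$ in $\wp$, $\wp'$ and the $(\wp-\wp(P))^{-1}$. These functions are integral on $W-\{0\}$, since reduction is injective on torsion of order prime to $p$. The right side of \eqref{Lsum} thus lies in $R$, and it reduces to the sum $\Sigma(\vartheta^{-1},x)$ formed with the reductions $\widetilde f_i$.

The reduction of $s_P$ has simple poles at $0$ and $-P$, and no others. The derivation $\partial$ reduces to a nowhere vanishing vector field, and $p\nmid(a-1)!$. Hence $\widetilde f_i$ has a pole of order exactly $a$ at $-P$ for each $P$ in the support of $c_i$, and it has no other pole away from $0$. Lemma \ref{sinnott} now completes the proof.
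\end{proof}

\subsection{The bound on the denominator}

\begin{thm}\label{main}
Let $m\geq n\geq0$, and let $p>\max\{3,m\}$ be unramified in $F$. Let $\phi_1,\phi_2$ be Hecke characters of the types \eqref{type} with conductors prime to $p$, and put $\chi=\phi_1/\phi_2$. Then
$$\delta([\Eis(\Psi^0_\phi)])\subseteq\Lalg(0,\chi)\,\OO_\phi.$$
\end{thm}

\begin{proof}
Choose a prime $\mathfrak l\nmid6p\mathfrak M_1\mathfrak M_2$ of norm greater than $7$. By Section \ref{s:hecke} there is a character $\lambda_0$ as in Section \ref{s:twist} for $T=\{\mathfrak l\}$. Put $\mu_0=\chi/\lambda_0$. Then $\lambda_0$ and $\mu_0^*$ have types $z^{m+1}$ and $z^{n+1}$, with $n+1\leq m+1\leq p$. Their conductors are prime to $p$, and are divisible by $\mathfrak l$ and $\ov{\mathfrak l}$ respectively.

Choose $q$ as in Section \ref{s:nonvan} and prime to $\mathfrak l\mathfrak M_1\mathfrak M_2$. For $\vartheta\in\mathcal X_\q$ the character $\lambda=\lambda_0\vartheta$ is as in Section \ref{s:twist} for $T=\{\mathfrak l,\q\}$, and $\mu^*=\mu_0^*\vartheta^c$ with $\vartheta^c\in\mathcal X_{\ov\q}$. Apply Proposition \ref{nonvan} to $(\lambda_0,\q)$ and to $(\mu_0^*,\ov\q)$. Since $\mathcal X_\q$ is infinite, there is a $\vartheta$ for which $\Lalg(0,\lambda)$ and $\Lalg(0,\mu^*)$ are both units.

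Proposition \ref{tor} now gives $I(\lambda)\sim\Lalg(0,\chi)^{-1}$. By Proposition \ref{integral}, every $\kappa$ in the denominator ideal satisfies $\kappa/\Lalg(0,\chi)\in R\cap F_\phi=\OO_\phi$.
\end{proof}

The following consequence contains both cases of \cite[Theorem 29]{Be}.

\begin{cor}\label{cor}
Let $m,n,p$ be as in Theorem \ref{main}, and let $\chi$ be any Hecke character of type $z^{m+2}\ov z^{-n}$ with conductor $\mathfrak M$ prime to $p$. For all $k,\ell\in\Z$ there is a pair $\phi$ of type \eqref{type} such that $\chi=\phi_1/\phi_2$, the conductor of $\phi_1$ is prime to $p\mathfrak M$, and
$$\delta([\Eis(\Psi^0_\phi)])\subseteq\Lalg(0,\chi)\,\OO_\phi.$$
\end{cor}

\begin{proof}
By Section \ref{s:hecke} there is a $\phi_1$ of the required type that ramifies only at one prime $\mathfrak l\nmid p\mathfrak M$. Apply the theorem with $\phi_2=\phi_1/\chi$.
\end{proof}

\end{document}
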